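# Linear Realisability over nets: the logic of uniform realisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logic of the realisability model of Ragot, Seiller and Tortora de Falco. A multiplicative sequent is realised by one and the same net in all self-dual bases if and only if it is provable in MLL with the MIX rule. Nothing is assumed about the net: it may contain cuts and daimons of any arity, and its shape need not match the sequent. For cut-free atomic nets with binary daimons, a single basis recognises exactly the proof nets of MLL.

## Introduction

Girard's proof nets [9] belong to a larger world of untyped graphs, called *nets* here, on which cut elimination still makes sense. Realisability specifies a formula by the opponents against which a net must succeed. Ludics [10] follows this programme with proof trees and a generalised axiom, the *daimon*. For nets, Béchet [3] and Curien [4] showed that the Danos–Regnier criterion [5] can be read as success against suitable opponents.

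Ragot, Seiller and Tortora de Falco [13] built a realisability model from these ideas by letting a daimon reduce against a connective. Their completeness theorem for multiplicative linear logic (MLL) says that a net realising $\Gamma$ in every basis is a proof net of $\Gamma$, under three hypotheses. The net must be cut-free, its daimons must be binary, and its connectives must form the syntactic forest of $\Gamma$. In other words, the net is assumed to look like a proof already. Eng and Seiller [7] use a hypothesis of the same kind in stellar resolution. Full completeness theorems, from Abramsky and Jagadeesan [1] to the recent work on Chu spaces [6], concern instead typed families that obey a uniformity condition.

We remove all three hypotheses. The conclusion cannot remain MLL, because [13] exhibits a realiser of $X⅋X^\perp,\,Y⅋Y^\perp$. We prove that the MIX rule accounts for the whole difference.

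| | Nets | Bases | Result |
|---|---|---|---|
| [13] | cut-free, atomic, binary | all | realisers are MLL proof nets |
| Theorem 20 | cut-free, atomic, binary | one, self-dual | realisers are exactly the MLL proof nets |
| Theorem 19 | **all** | all self-dual | realised sequents are exactly the theorems of MLL+MIX |

The difficulty is that a daimon chooses its reduction with full knowledge of its opponent. It can break up the opponent's daimons, and it can use a cycle found in one place to repair a disconnection in another. It is also not committed to any choice of axiom links. We build opponents that leave only a bounded amount of such freedom. They force the net to choose a linking, and they check all switchings of that linking at once.

Theorem 19 classifies the realised sequents. We do not classify all their realisers, and Remark 22 shows that the obvious candidate description is false.

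**Outline.** Section 1 recalls nets and turns their reduction into a game about connectivity. Sections 2 and 3 recall proof nets and types. Section 4 maps the model to a phase space and proves adequacy. Section 5 constructs the tests, and Section 6 proves completeness. The combinatorial proofs are in the appendices.

## 1 Untyped nets

We recall the nets of [13], and then isolate the part of their dynamics that involves daimons.

### 1.1 Multiplicative nets

A *net* is a finite set of links over a set of positions. Each position is an output of exactly one link and an input of at most one. A *daimon* has no input and any number of outputs. A $\otimes$-link or ⅋-link has two ordered inputs and one output. A *cut* has two inputs and no output.

The positions that are inputs of no link are the *conclusions*, and they are ordered. We write $\maltese_n$ for a single daimon with $n$ outputs, and $S\parallel T$ for disjoint union.

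**Definition 1** ([13]). Cut elimination $\to$ has four kinds of steps.

- *Multiplicative.* A cut between a $\otimes$-link and a ⅋-link becomes two cuts between their corresponding inputs.
- *Glueing.* A cut between two distinct daimons is removed, and the daimons are merged.
- $(\otimes/\maltese)$. A daimon output cut against a $\otimes$-link becomes two outputs of that daimon, cut against the inputs of the link.
- $(⅋/\maltese)$. A daimon cut against a ⅋-link becomes two daimons, each cut against one input of the link. Its other outputs are distributed between them arbitrarily.

By [13], every reduction can be rearranged so that its multiplicative steps come first. These steps are confluent and terminating. Hence a net reduces to $\maltese_0$ if and only if its multiplicative normal form does.

Two defects are never removed: a cut between equal connectives, and a directed cycle of connectives. A net is *admissible* if its multiplicative normal form has neither. Only admissible nets can reduce to $\maltese_0$.

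### 1.2 Configurations

**Definition 2.** A *configuration* is a finite non-empty family of *cells*. A cell is a finite multiset of items. An item is either a *half* or a *fork* $\langle\alpha\mid\beta\rangle$, whose *sides* $\alpha,\beta$ are finite multisets of items. The halves, at all depths, are paired into *wires*.

A half is *exposed* if it is not inside a fork, and a wire is exposed if both its halves are. A *loop* is an exposed wire within one cell. There are two moves.

- A *split* replaces a cell $\{\langle\alpha\mid\beta\rangle\}\cup\gamma\cup\delta$ by two cells $\alpha\cup\gamma$ and $\beta\cup\delta$.
- A *contraction* deletes an exposed wire between two distinct cells and merges these cells.

A *run* is a sequence of moves. A configuration $G$ *wins* if some run leads to one cell without forks. Its *degree*, which moves preserve, is
$$\deg G=\#\text{wires}-\#\text{forks}-\#\text{cells}+1 .$$

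The *graph* of $G$ has the cells as vertices and the wires, exposed or not, as edges. A run is *connected* if all its graphs are connected. It is *eager* if it splits only when no contraction is possible.

We use two simple manoeuvres. Additional items can be *carried* along a run, following either side at each split. A fork can be *paid* with a loop of its cell: split with one half of the loop on each side, and then contract.

**Proposition 3.** Winning runs are connected. A winning configuration still wins after each of the following operations:

- (a) adding an exposed wire;
- (b) a contraction;
- (c) merging two cells;
- (d) *flattening* a fork, that is, replacing $\langle\alpha\mid\beta\rangle$ by $\alpha\cup\beta$;
- (e) moving a half out of the forks around it into its cell.

Moreover, neither winning nor the degree is affected by subdividing a wire with a new cell, or by adding a *pendant* cell, made of one half whose partner is placed anywhere.

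By (b), a winning configuration has an eager winning run.

Let $S$ be an admissible net without conclusions. We define a configuration $\lfloor S\rfloor$ from its multiplicative normal form. The cells correspond to the daimons. In each cut, choose an input that is a daimon output and call it the *plug*. Every daimon output $p$ that is not a plug gives a wire $\{p,\bar p\}$, with $\bar p$ in the cell of that daimon. Put
$$I(p)=\{p\},\qquad I(p_1\otimes p_2)=I(p_1)\cup I(p_2),\qquad I(p_1⅋p_2)=\{\langle I(p_1)\mid I(p_2)\rangle\}.$$
A cut between a plug and a position $q$ adds $I(q)$ to the cell of the plug.

**Proposition 4.** $S\to^*\maltese_0$ if and only if $\lfloor S\rfloor$ wins and has degree $0$.

Both propositions are proved in Appendix A.

## 2 Multiplicative Linear Logic and proof nets

Formulas are built with $\otimes$ and ⅋ from atoms, which come in dual pairs $X,X^\perp$. Sequents are one-sided and non-empty. MLL has the axiom $\vdash A,A^\perp$, exchange, cut and the usual rules for the two connectives. MLL+MIX also derives $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$.

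A cut-free net is *atomically testable* by $\Gamma$ if its connectives form the syntactic forest of $\Gamma$. Its daimon outputs are then the atom occurrences of $\Gamma$. A *switching* deletes one input edge of each ⅋-link.

**Theorem 5** ([5], [8]). Let $S$ be cut-free and atomically testable by $\Gamma$, and suppose that each daimon joins exactly two dual atoms. Then $S$ is the proof net of an MLL proof of $\Gamma$ if and only if every switching is a tree. If every switching is acyclic, then $\Gamma$ is provable in MLL+MIX.

## 3 Interaction of nets, orthogonality, and types

Let $S$ and $T$ have equally many conclusions. Their *interaction* $S::T$ is obtained by cutting corresponding conclusions. We write $S\perp T$ if $S::T\to^*\maltese_0$. A *type* is a set of nets equal to its bi-orthogonal.

For nets $T,T'$ with one conclusion, $T\otimes T'$ denotes $T\parallel T'$ with a $\otimes$-link below.

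**Definition 6** ([13]). Let $\mathbf A,\mathbf B$ be types of nets with one conclusion.

- $\mathbf A\parallel\mathbf B=\{T\parallel T' : T\in\mathbf A,\ T'\in\mathbf B\}^{\perp\perp}$.
- $\mathbf A\otimes\mathbf B$ is the bi-orthogonal of the nets of $\mathbf A\parallel\mathbf B$ with a $\otimes$-link below.
- $\mathbf A⅋\mathbf B$ is the bi-orthogonal of the nets of $(\mathbf A^\perp\parallel\mathbf B^\perp)^\perp$ with a ⅋-link below.

A *self-dual basis* $\mathcal B$ assigns to every atom a type $[\![X]\!]$ of nets with one conclusion, so that $[\![X^\perp]\!]=[\![X]\!]^\perp$. The operations above extend $[\![\cdot]\!]$ to formulas. A net $S$ *realises* $A_1,\dots,A_n$, written $S\Vdash_{\mathcal B}A_1,\dots,A_n$, if
$$S\perp T_1\parallel\dots\parallel T_n\qquad\text{for all }T_i\in[\![A_i]\!]^\perp .$$

This presentation agrees with that of [13], by the duality and associativity results proved there. We use one of them explicitly.

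**Proposition 7** ([13]). $(\mathbf A\otimes\mathbf B)^\perp=\mathbf A^\perp⅋\mathbf B^\perp$ and $(\mathbf A⅋\mathbf B)^\perp=\mathbf A^\perp\otimes\mathbf B^\perp$. Hence $[\![A^\perp]\!]=[\![A]\!]^\perp$ in a self-dual basis.

**Remark 8.** In [13] a basis need only satisfy $[\![X^\perp]\!]\subseteq[\![X]\!]^\perp$. This allows every atom to be sent to the empty type, and then nothing is realised. So a hypothesis on all such bases is never met. The self-dual bases are those for which [13] states adequacy for MLL. The completeness proof of [13] passes through a basis that is not self-dual, and we do not use it.

The next two observations also come from [13].

**Lemma 9.** Let $T,T'$ be nets with one conclusion.

1. If $T\perp T'$, then $\maltese_2\perp T\parallel T'$.
2. Let $T\in\mathbf A$ and $T'\in\mathbf B$. Merging a daimon of $T$ with one of $T'$, and adding a ⅋-link below, gives a net of $\mathbf A⅋\mathbf B$.

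*Proof.* (1) The interaction is $T::T'$ with a binary daimon inserted in the new cut. If one side of that cut is a daimon output, a glueing step removes the inserted daimon. Otherwise the two sides are dual connectives. A $(\otimes/\maltese)$ step and a $(⅋/\maltese)$ step then produce the two cuts of the multiplicative step, each with an inserted binary daimon. Iterating, we reach a multiplicative reduct of $T::T'$, which reduces to $\maltese_0$.

(2) Let $R\in\mathbf A^\perp$ and $R'\in\mathbf B^\perp$. In the interaction of the merged net with $R\parallel R'$, reduce $T::R$ to one daimon, carrying the outputs that come from $T'$. What remains is $T'::R'$. ∎

In a self-dual basis $[\![X]\!]\neq\emptyset$, since $\emptyset^\perp$ contains nets with two conclusions. By induction and Lemma 9(2), every $[\![A]\!]$ is non-empty. Since $[\![A]\!]^\perp$ is non-empty too, all nets of $[\![A]\!]$ are admissible.

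## 4 Realisability Model: Adequacy

We map the model to a phase space [9]. Let $M$ be the set of configurations with a distinguished cell, the *root*, taken up to isomorphism. The product $xy$ is the disjoint union with the two roots merged. This makes $M$ a commutative monoid, on which the degree is additive.

By carrying, a product of winning elements wins. Put
$$\mathsf{Pole}=\{x\in M : x\text{ wins and }\deg x=0\},\qquad P^\perp=\{x : xP\subseteq\mathsf{Pole}\}\quad(P\subseteq M).$$

Let $\ell$ be a root containing one loop, and $\tau$ a root containing $\langle\emptyset\mid\emptyset\rangle$. For $\deg y\ge0$ put $y^\circ=y\,\tau^{\deg y}$. Then
$$x\,y^\circ\in\mathsf{Pole}\iff \deg x=0\text{ and }xy\text{ wins}.\tag{1}$$
From left to right, flatten the copies of $\tau$. From right to left, pay them with the loops left at the end of the run.

For an admissible net $T$ with one conclusion, let $\lfloor T\rfloor\in M$ be $\lfloor T::\maltese_1\rfloor$, rooted at the new daimon.

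Conversely, each $x\in M$ gives a net $\hat x$ with one conclusion, as follows.

- Take a daimon for each cell, and a binary daimon for each wire, whose outputs code its halves.
- Code a fork by a ⅋-link. Code each side by a $\otimes$-tree over the codes of its items and the output of a new $\maltese_1$.
- Cut the code of each item of a cell against its own output of that cell's daimon.
- Give the root daimon one more output, the conclusion.

This coding only subdivides wires and adds pendant cells. So Propositions 3 and 4 give
$$T\perp\hat x\iff\lfloor T\rfloor x\in\mathsf{Pole},\qquad \hat x\perp\hat y\iff xy\in\mathsf{Pole},\tag{2}$$
$$\maltese_n\perp T_1\parallel\dots\parallel T_n\iff\lfloor T_1\rfloor\cdots\lfloor T_n\rfloor\in\mathsf{Pole}.\tag{3}$$

**Proposition 10.** Given a self-dual basis, put $\varphi(A)=\{x : \hat x\in[\![A]\!]\}$. Then $\lfloor T\rfloor\in\varphi(A)$ for every $T\in[\![A]\!]$, so $\varphi(A)\ne\emptyset$. Moreover,
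$$\varphi(A^\perp)=\varphi(A)^\perp,\qquad\varphi(A\otimes B)=(\varphi(A)\varphi(B))^{\perp\perp},\qquad\varphi(A⅋B)=(\varphi(A)^\perp\varphi(B)^\perp)^\perp .$$
Conversely, choose one atom $X$ in each dual pair, and sets $\mathcal T_X\subseteq M$ such that $\mathcal T_X$ and $\mathcal T_X^\perp$ are non-empty. Then some self-dual basis has $\varphi(X)=\mathcal T_X^\perp$.

*Proof.* Put $L(A)=\{\lfloor T\rfloor : T\in[\![A]\!]\}$. By (2), $\varphi(A^\perp)=L(A)^\perp$. Lemma 9(1) and (3) therefore give $L(A)\subseteq\varphi(A)$, and so $\varphi(A)^\perp\subseteq\varphi(A^\perp)$. The reverse inclusion is the second equivalence in (2).

Let $\hat x_2$ be $\hat x$ with two conclusions on its root daimon. If $R$ has two conclusions, then $\hat x_2::R$ has the same configuration as the interaction of $\hat x$ with $R$ followed by a $\otimes$-link. Hence $\hat x$ is orthogonal to $[\![A^\perp]\!]\otimes[\![B^\perp]\!]$ exactly when $\hat x_2\perp T\parallel T'$ for all $T\in[\![A^\perp]\!]$ and $T'\in[\![B^\perp]\!]$. That is,
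$$\varphi(A⅋B)=(L(A^\perp)L(B^\perp))^\perp .$$
Now use $L(A^\perp)^{\perp\perp}=\varphi(A)^\perp$ and the identity $(PQ)^\perp=(P^{\perp\perp}Q^{\perp\perp})^\perp$, which holds in any phase space. The formula for $\otimes$ follows by duality.

For the converse, take $[\![X]\!]=\{\hat t : t\in\mathcal T_X\}^\perp$ and apply (2). ∎

**Theorem 11 (Adequacy).** Let $\mathcal B$ be self-dual.

1. If $\Gamma=A_1,\dots,A_n$ is provable in MLL+MIX, then $\maltese_n\Vdash_{\mathcal B}\Gamma$.
2. Every cut-free MLL proof net of $\Gamma$ realises $\Gamma$ in $\mathcal B$.

*Proof.* (1) Soundness of phase semantics [9] gives $\varphi(A_1)^\perp\cdots\varphi(A_n)^\perp\subseteq\mathsf{Pole}$. It extends to MIX because $\mathsf{Pole}$ is closed under products. Conclude by (3) and Proposition 10.

(2) This is stated in [13]. Argue by induction on the proof. The axiom is Lemma 9(1). For a connective rule, cut the context against its opponents and apply Definition 6. ∎

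## 5 Tests

We now construct opponents of three kinds. Chains turn a run into a counter confined to a bounded window. Channels are chains that cannot stand in for one another. Selectors offer a choice between sets of channels. Coding atoms by formulas without atoms has a precedent in [12], but here the coding must withstand a daimon. Proofs are in Appendix B.

### 5.1 Chains

**Definition 12.** Let $w=w_1\cdots w_k$ be a non-empty word over $\{\mathsf u,\mathsf d\}$. The *chain* $\mathsf{ch}(w)\in M$ consists of the root $C_0$, where
$$C_{i-1}=\begin{cases}\{\langle e_i^1,e_i^2,e_i^3\mid\langle\emptyset\mid C_i\rangle\rangle\}&\text{if }w_i=\mathsf u,\\[2pt] \{\langle\emptyset\mid\langle\emptyset\mid f_i,\bar f_i,C_i\rangle\rangle\}&\text{if }w_i=\mathsf d.\end{cases}$$
Here $\{f_i,\bar f_i\}$ is a wire. The halves $e_i^j$ are the *leaves*, and the *tail* $C_k$ consists of all their partners.

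During a run, a letter is *completed* when both its forks have been split. The *height* of a chain is its number of completed $\mathsf u$'s minus its number of completed $\mathsf d$'s. A chain is *finished* when all its letters are completed.

The degree of $\mathsf{ch}(w)$ is its final height. We write $\bar w$ for $w$ with the two letters exchanged.

A cell containing a loop can perform a *round*: a $\mathsf u$ of one chain followed by a $\mathsf d$ of another. Pay the first fork of the $\mathsf u$ with the loop, which releases three leaves. Split the next three forks, giving one leaf to each empty side and keeping everything else with the chains. The $\mathsf d$ then releases a new loop.

Each cell left behind holds one leaf, so it can be contracted once the tails are exposed. Thus a product of chains with $\ell$ wins whenever its letters can be scheduled in rounds. The next result says that no run departs far from this pattern.

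**Proposition 13 (Window).** Consider one cell containing $n$ chains, together with $b$ further wires whose halves lie in the cell or in tails. Throughout an eager connected run, the sum of the heights has absolute value at most
$$W(n,b)=4^n(b+2n).$$

The bound does not depend on the words. Put $W_0=W(2,3)$.

**Corollary 14.** Let a cell of $G$ consist of two chains, at most two loops, and halves of wires leading to other cells. Suppose that these outgoing halves occupy two *spots*: one is a tail, and the other is a tail or a single exposed half.

In an eager winning run of $G$, consider the first split that exposes a tail among the spots. If no outgoing wire is exposed earlier, then the sum of the two heights lies in $[-W_0,W_0]$ until just after that split.

### 5.2 Channels

A *channel* $c$ has an amplitude $a_c>W_0$ and a number of repetitions $k_c\ge1$. Put $z_c=(\mathsf u^{a_c}\mathsf d^{a_c})^{k_c}$ and $w_c=z_c\,\mathsf u^{2a_c}$. The *need* and the *helper* of $c$ are
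$$\mathsf n_c=\mathsf{ch}(z_c),\qquad \mathsf h_c=\mathsf{ch}(w_c)\,\mathsf{ch}(\bar w_c)\,\ell .$$
They have degrees $0$ and $1$. For a multiset $H$ of channels, put $\mathsf h(H)=\prod_{c\in H}\mathsf h_c$.

**Proposition 15.** Both $\mathsf h_c$ and $\mathsf n_c\mathsf h_c$ win. Given $n$, $b$ and a finite set of channel names, the parameters $a_c,k_c$ can be chosen so that the following holds.

Consider a winning product of needs, helpers and copies of $\ell$, with at most $n$ chains and at most $b$ loops in all. If $\mathsf n_c$ occurs in it exactly once, then $\mathsf h_c$ occurs in it.

### 5.3 Selectors

**Proposition 16.** For every $p$ there is a constant $K(p)$, independent of the parameters of the channels, with the following property. Let $H_1,\dots,H_q$, with $q\ge2$, be non-empty multisets of channels of total size $p$. There is a *selector* $s\in M$ with $\deg s\ge0$ such that, for every $x\in M$:

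1. if $x\,\mathsf h(H_j)$ wins for some $j$, then $xs$ wins;
2. if $xs$ wins, then $x\,\mathsf h(H_j)\,\ell^{K(p)}$ wins for some $j$.

### 5.4 Ordered values

We need finite substitutes for an unbounded linear order. They are supplied by the following theorem, which rests on a result of Haight [11]. We state it with the arcs reversed.

**Theorem 17** ([2, Theorem 4.4]). For all $N,l\ge1$ there is a finite digraph with no directed cycle of length at most $N$, in which every set of at most $l$ vertices has a common out-neighbour.

Fix $N$ and $m$. We choose digraphs $D_1,\dots,D_m$ in turn, with vertex sets $V_1,\dots,V_m$. Put
$$\mu_\sigma(0)=0,\qquad\mu_\sigma(j+1)=(\mu_\sigma(j)+N)\prod_{\nu<\sigma}|V_\nu|^N,$$
and take for $D_\sigma$ a digraph given by Theorem 17 with $l=2\mu_\sigma(N)$. The *values* are the elements of $V=V_1\times\dots\times V_m$.

A *bound of level $j$* is a tuple $Y=(Y_\sigma)$ with $Y_\sigma\subseteq V_\sigma$ and $|Y_\sigma|\le\mu_\sigma(j)$. It is also a bound of every higher level. A value $v$ is *above* $Y$ if each $v_\sigma$ is a common out-neighbour of $Y_\sigma$. For any two bounds of level $N$, some value is above both.

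A set $E\subseteq V^I$ is *$j$-cofinal* if, for every bound of level $j$, some element of $E$ has all its values above that bound.

**Lemma 18.** Let $|I|,|I'|\le N$, and let $E\subseteq V^I$ and $E'\subseteq V^{I'}$ be $(j+1)$-cofinal. For each $\sigma$, declare one of $I,I'$ *lower* and the other *upper*. Consider the elements $u\in E\times E'$ such that $u(a)_\sigma\to u(b)_\sigma$ is an arc of $D_\sigma$, for every $\sigma$, every lower $a$ and every upper $b$. They form a $j$-cofinal set.

## 6 Completeness

**Theorem 19 (MLL+MIX completeness).** For a sequent $\Gamma$ with $n$ formulas, the following are equivalent:

1. some net realises $\Gamma$ in every self-dual basis;
2. $\maltese_n$ realises $\Gamma$ in every self-dual basis;
3. $\Gamma$ is provable in MLL+MIX.

*Proof.* Theorem 11 gives (3)⇒(2), and (2)⇒(1) is immediate. Assume that a net $S$ witnesses (1). Adding ⅋-links below $S$ preserves realisability, and the ⅋-rule is invertible. We may therefore assume that $\Gamma$ is a single formula $F$, with $N$ atom occurrences. In each dual pair of atoms, call one *positive* and the other *negative*.

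**Choices.** An *orientation* declares, at each $\otimes$ of $F$, one side lower and the other upper. Number the orientations $1,\dots,m$, and take the values $V$ of Section 5.4. Orienting all tensors in this way is reminiscent of pomset logic [14].

For a positive atom $X$ such that $X$ or $X^\perp$ occurs in $F$, let $I_X$ consist of the occurrences of $X$ and one fictitious occurrence. The channel names are the pairs $(i,v)$ with $i\in\bigcup_X I_X$ and $v\in V$. Needs and choices at occurrences are defined as follows.

- A positive occurrence $i$ has the needs $\mathsf n_{(i,v)}$ for all $v\in V$. A choice at $i$ is a value $v$. It supplies the helpers $\mathsf h_{(i,v')}$ for all $v'\neq v$.
- An occurrence of $X^\perp$ has no needs. A choice there is a pair $(i,v)$ with $i\in I_X$. Its value is $v$, and it supplies the helper $\mathsf h_{(i,v)}$.

For a subformula occurrence $A$, let $\mathsf n_A$ be the product of the needs of its atoms. A *choice* $u$ on $A$ is a choice at each of its atoms, and $\mathsf h(u)$ is the product of the helpers supplied.

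Call $u$ *ordered* if, for every orientation $\sigma$ and every $\otimes$ in $A$, there is an arc of $D_\sigma$ from the $\sigma$-coordinate of each value on the lower side to that of each value on the upper side. Let $U_A(Y)$ be the set of ordered choices on $A$ whose values are all above $Y$.

**Constants.** Each non-empty set $U$ of choices on some $A$ has a selector $s_U$, for the multisets of helpers that they supply. If $U$ is a singleton, we list its element twice. There are finitely many such sets, so one constant $K$ serves for all of them in Proposition 16.

Let $b_S$ be the number of wires of $\lfloor S\rfloor$. Neither $K$ nor $b_S$ depends on the parameters of the channels. We now fix these parameters by Proposition 15, for $3N|V|$ chains and $b_S+3NK+N|V|$ loops.

For a non-empty $U$ and $\beta\ge0$, put
$$t(A,U,\beta)=(\mathsf n_A\,s_U\,\ell^\beta)^\circ,$$
$$Q(A,U,\beta)=\{x : \deg x=0\text{ and }x\,\mathsf n_A\,\mathsf h(u)\,\ell^\beta\text{ wins for some }u\in U\}.$$
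By (1) and Proposition 16,
$$Q(A,U,\beta)\subseteq\{t(A,U,\beta)\}^\perp\subseteq Q(A,U,\beta+K).\tag{4}$$

**The basis.** Let $\mathcal T_X$ consist of the elements $t(i,U_i(Y),0)$, for $i\in I_X$ and $Y$ of level $N$. Let $j$ be an occurrence of $X^\perp$, possibly fictitious, and let $Y'$ have level $N$. We claim that
$$t(j,U_j(Y'),0)\in\mathcal T_X^\perp.\tag{5}$$
Given $i$ and $Y$, pick $v$ above $Y$ and $Y'$. The choices $v$ at $i$ and $(i,v)$ at $j$ together supply one helper for each need of $i$. The resulting product wins by Proposition 15, and Proposition 16(1) gives (5).

Proposition 10 now provides a self-dual basis with $\varphi(X)=\mathcal T_X^\perp$. For the atoms unrelated to $F$, take $\mathcal T_X=\{1\}$.

**Claim.** Let $A$ be a subformula occurrence at depth $d$ in $F$, with $|A|$ atoms, and put $\beta_A=(3|A|-2)K$. For every bound $Y$ of level $d$, the set $U_A(Y)$ is non-empty and
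$$\varphi(A)\subseteq Q(A,U_A(Y),\beta_A).$$

We argue by induction on $A$. For atoms, the claim follows from (4), the definition of $\mathcal T_X$, and (5).

Let $A=A_1⅋A_2$, so that $U_A(Y)=U_{A_1}(Y)\times U_{A_2}(Y)$. By induction and (4), the test $t_i=t(A_i,U_{A_i}(Y),\beta_{A_i})$ belongs to $\varphi(A_i)^\perp$. Hence every $x\in\varphi(A)$ satisfies $xt_1t_2\in\mathsf{Pole}$. Apply (1), and then Proposition 16(2) to each of the two selectors. This gives
$$x\in Q(A,U_A(Y),\beta_{A_1}+\beta_{A_2}+2K),$$
and the last argument equals $\beta_A$.

Let $A=A_1\otimes A_2$, and take $x_i\in\varphi(A_i)$. Consider the ordered choices $u$ on $A_i$ for which $x_i\,\mathsf n_{A_i}\mathsf h(u)\,\ell^{\beta_{A_i}}$ wins. By induction, their tuples of values form a $(d+1)$-cofinal set. Lemma 18 provides one such choice on each side so that together they belong to $U_A(Y)$. In particular $U_A(Y)\neq\emptyset$.

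Since a product of winning elements wins,
$$\varphi(A_1)\varphi(A_2)\subseteq Q(A,U_A(Y),\beta_{A_1}+\beta_{A_2}).$$
The middle set in (4) equals its bi-orthogonal. So passing from this product to $\varphi(A)$ costs at most $K$ more loops. This proves the claim.

**The linking.** We have $\lfloor S\rfloor\in\varphi(F)$. By the claim, $\lfloor S\rfloor\,\mathsf n_F\,\mathsf h(u)\,\ell^{\beta_F}$ wins for some ordered choice $u$ on $F$. Flatten all forks of $\lfloor S\rfloor$ and merge all its cells. By Proposition 3,
$$\mathsf n_F\,\mathsf h(u)\,\ell^{\beta_F+b_S}\quad\text{wins}.$$
Each need occurs exactly once in this product, so Proposition 15 shows that each need has a helper.

Let $i$ be an occurrence of $X$ in $F$, with value $v$. No positive occurrence supplies $\mathsf h_{(i,v)}$, so some occurrence of $X^\perp$ has chosen $(i,v)$. This defines a value-preserving injection from the occurrences of $X$ to those of $X^\perp$.

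The whole argument also applies with positive and negative exchanged. Hence $X$ and $X^\perp$ occur equally often, and the injection is a bijection. We take these pairs as the axiom links of a net over the syntactic tree of $F$.

**Acyclicity.** Suppose that a switching of this net has a simple cycle. The cycle alternates axiom links with paths in the syntactic tree. Each such path passes through the nearest common ancestor of its two atoms and uses both inputs of that connective. The connective is therefore a $\otimes$. These tensors are distinct, and there are at most $N$ of them.

Choose an orientation $\sigma$ in which the cycle crosses each of them from the lower side to the upper side. Linked atoms have equal values, and $u$ is ordered. The $\sigma$-coordinates of the values along the cycle thus form a closed directed walk in $D_\sigma$, of positive length at most $N$. This is impossible.

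All switchings are acyclic, so $F$ is provable in MLL+MIX by Theorem 5. ∎

No single self-dual basis can replace the quantification in (1), since $[\![X]\!]$ is non-empty while $\vdash X$ is unprovable. Under the hypotheses of [13], however, one basis suffices.

**Theorem 20 (MLL completeness in one basis).** There is a self-dual basis $\mathcal B_0$ with the following property. Let $S$ be cut-free and atomically testable by $\Gamma$, and let all its daimons be binary. Then the following are equivalent:

1. $S\Vdash_{\mathcal B_0}\Gamma$;
2. $S$ realises $\Gamma$ in every self-dual basis;
3. $S$ is an MLL proof net of $\Gamma$.

*Proof.* Enumerate the dual pairs as $X_i,X_i^\perp$ for $i\ge1$. Put $a_i=i(2W_0+1)$ and
$$t_{X_i}=(\mathsf{ch}(\mathsf u^{a_i}\mathsf d^{a_i})\,\ell)^\circ,\qquad t_{X_i^\perp}=(\mathsf{ch}(\mathsf d^{a_i}\mathsf u^{a_i})\,\ell)^\circ .$$
Scheduling in rounds gives $t_{X_i}t_{X_i^\perp}\in\mathsf{Pole}$. Define $\mathcal B_0$ by $[\![X_i]\!]=\{\hat t_{X_i}\}^\perp$. Then $\hat t_Z\in[\![Z]\!]^\perp$ for every atom $Z$. By Theorem 11, only (1)⇒(3) remains to be proved.

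Fix a switching. We build nets $T_A\in[\![A]\!]^\perp$, each with a marked daimon, in the manner of the tests of [4, 13].

- For an atom $Z$, take $\hat t_Z$ and mark the $\maltese_1$ attached to the side containing the tail.
- For $A⅋B$, take $T_A\otimes T_B$ and keep the mark of the side retained by the switching.
- For $A\otimes B$, merge the marked daimons of $T_A$ and $T_B$, mark the result, and add a ⅋-link. Lemma 9(2) applies.

By (1), $S$ is orthogonal to the parallel composition of the $T_A$, for $A$ in $\Gamma$. After contractions and removal of auxiliary cells, the configuration of this interaction has two kinds of cells. Each daimon of $S$ gives a cell containing the tests of its two atoms. Each component of the switched syntactic forest gives a *hub*. Each atom contributes one wire, from the tail of its test to its hub.

This configuration is connected, and its degree is
$$0=\#\text{atoms}-\#\text{daimons}-\#\text{hubs}+1 .$$
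So the bipartite graph of daimons and hubs is a tree. Hence the switching of $S$ is a tree.

It remains to check that the two atoms of each daimon are dual. Flatten the copies of $\tau$, take an eager winning run, and apply Corollary 14 to the cell of that daimon. Until just after one of its chains finishes, the two heights have a sum in $[-W_0,W_0]$.

If both chains start with the same letter, their heights have the same sign. Neither chain can then reach its amplitude, so neither can finish.

Suppose that they start with different letters and have amplitudes $a>a'$. Since $a>a'+W_0$, the larger chain never reaches its amplitude, and the absolute value of its height never decreases. The smaller chain must therefore finish first. When it reaches its amplitude, the larger chain has absolute height at least $a'-W_0>W_0$. The smaller chain then cannot return to height $0$, a contradiction.

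So the atoms are dual, and Theorem 5 concludes. ∎

**Remark 21.** Each hypothesis on $S$ is necessary for the conclusion in MLL. Neither of the sequents below is provable in MLL.

- The net $\maltese_4$ is cut-free and atomically testable by $X,X^\perp,Y,Y^\perp$, and it realises this sequent in all self-dual bases.
- The net $\maltese_2$ is cut-free and binary, and it realises $X⅋X^\perp,Y⅋Y^\perp$ in all self-dual bases.
- Cut one output of $\maltese_2$ against $(p\otimes q)\otimes r$, where $p,q,r$ are outputs of three other binary daimons. This binary net reduces to $\maltese_4$, so it realises the first sequent too.

**Remark 22.** One might expect each daimon of a cut-free uniform realiser to carry a provable sequent. This is false. Take two daimons labelled $Y,Y^\perp,X$ and $Z,Z^\perp,X^\perp$, and join $Y$ and $Z$ by a $\otimes$-link. Neither label is provable.

This net nevertheless realises $Y\otimes Z,Y^\perp,Z^\perp,X,X^\perp$ in every self-dual basis. Without its last two conclusions it is a proof net, whose interaction with its opponents reduces to $\maltese_0$. Carrying the two extra outputs along that reduction leaves $\maltese_2$ facing opponents of $X$ and $X^\perp$, and Lemma 9(1) applies.

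## A Complements to Section 1

### A.1 Proof of Proposition 3

No move makes a disconnected graph connected, so winning runs are connected.

(a) Carry the new halves. At the end they form a loop.

(b) Let $G/e$ be the result of contracting $e$. We use induction on the length of a winning run $G\to G_1\to\cdots$.

- If the first move is a split, then $e$ can still be contracted in $G_1$, and $G/e\to G_1/e$ by a split. Indeed, if the cell being split holds a half of $e$, the contents of the cell at the other end follow that half.
- If the first move contracts $e$, or a wire joining the same two cells, then $G_1\cong G/e$.
- If it contracts another wire, the two contractions commute, and again $G/e\to G_1/e$.

(c) Add an exposed wire between the two cells and contract it.

(d) Imitate a winning run, keeping $\alpha\cup\beta$ together in place of the fork, until that fork is split. The imitation is then the configuration after the split with its two new cells merged. It wins by (c).

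(e) Carry the half along with the item that used to contain it, until the original run exposes it.

Finally, a subdivision or a pendant cell adds one wire and one cell, so it preserves the degree. By (b), we may assume that the new cell is contracted as soon as one of its wires is exposed. That contraction undoes the modification, and until then the new cell takes part in no move. Thus the two configurations have the same winning runs, apart from this contraction. ∎

### A.2 Proof of Proposition 4

In the multiplicative normal form of $S$, every cut has a daimon output as an input. All further steps preserve this property. When both inputs are daimon outputs, the choice of plug does not affect the configuration.

A $(\otimes/\maltese)$ step leaves the configuration unchanged. A $(⅋/\maltese)$ step is a split, and a glueing step is a contraction.

Conversely, perform all available $(\otimes/\maltese)$ steps. The items of each cell then correspond bijectively to the outputs of its daimon, and the exposed wires correspond to the cuts between daimon outputs. So every move is induced by a step.

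The net $\maltese_0$ corresponds to a single empty cell. This is the only configuration of degree $0$ with one cell and no fork. ∎

## B Complements to Section 5

### B.1 Proof of Proposition 13 and Corollary 14

At a given moment, let $s$ be the number of splits performed. Let $a$ count the letters $\mathsf u$ whose first fork has been split, and $d$ the completed letters $\mathsf d$. Call *released* the $3a+d$ wires belonging to these letters, together with the $b$ further wires.

An unreleased wire has both halves inside one item. So the graph formed by the released, uncontracted wires is connected. Its cycle rank is
$$r=b+3a+d-s\ \ge 0 .$$
The contribution of one chain to $3a+d-s$ exceeds its height by $0$, $2$ or $-1$. It differs from the chain's contribution to $a-d$ by at most $1$. In particular, the sum of the heights lies between $-b-2n$ and $r+n$. It remains to bound $r$.

Cut the run into *phases* at the splits that finish a chain. These splits do not increase $r$, and contractions preserve it. At most $n$ phases contain other splits. In such a phase, start counting at the first moment when no contraction is possible. By eagerness, this precedes all its splits. Let $r_0$ be the rank at that moment, and let $\Delta a,\Delta d$ be the subsequent increments.

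The wires exposed at that moment are loops, so there are at most $r_0$ of them. No tail is exposed during the phase. The only newly exposed wires are therefore the $\Delta d$ loops released by letters $\mathsf d$. Hence at most $r_0+\Delta d$ contractions occur.

Call a cell *busy* if it contains an unfinished chain, or all three leaves of a letter $\mathsf u$ started in this phase. Let $\Phi$ be the number of busy cells.

- A split never decreases $\Phi$, since the side containing the rest of the chain is busy.
- The first split of a $\mathsf u$ increases $\Phi$ by one.
- A contraction decreases $\Phi$ by at most one.

Thus $\Phi\ge\Delta a-\Delta d-r_0$.

At least $\Phi-n$ busy cells contain no chain. Each of them has three parallel wires to the cell containing the corresponding tail. Deleting two wires from each triple keeps the graph connected, so $r\ge2(\Phi-n)$. We also have $\Delta a-\Delta d\ge r-r_0-2n$. Together these give
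$$r\ge2(r-2r_0-3n),\qquad\text{that is,}\qquad r+2n\le4(r_0+2n).$$
Initially $r=b$. Hence $r+2n\le4^n(b+2n)$ throughout the run, which proves the proposition.

For the corollary, until the split in question the descendants of the given cell are merged with no other cell. They therefore perform an eager run of their own. The whole graph is connected, so each component of their own graph contains one of the two spots. Replace the outgoing halves by a single wire joining the two spots. The run becomes connected. It remains eager, since this wire is not exposed before that split. Apply the proposition with $n=2$ and $b\le3$. ∎

### B.2 Proof of Proposition 15

For $\mathsf h_c$, pair the letters of $w_c$ and $\bar w_c$ in rounds.

For $\mathsf n_c\mathsf h_c$, repeat the following $k_c$ times, using $a_c$ rounds at each stage:

1. $z_c$ goes up while $\bar w_c$ goes down;
2. $z_c$ goes down while $w_c$ goes up;
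3. $w_c$ goes down while $\bar w_c$ goes up.

Then pair the last $2a_c$ letters of $w_c$ and $\bar w_c$.

Now number the channels $1,\dots,m$, and put $W=W(n,b)$. Define the amplitudes in increasing order by
$$a_0=W_0,\qquad a_c=4n\,a_{c-1}+2W+1 .$$
Define the repetitions in decreasing order by $k_m=1$ and
$$k_c=1+n\max_{c'>c}|w_{c'}| .$$

Suppose that $\mathsf n_c$ occurs exactly once and $\mathsf h_c$ does not occur. Take an eager winning run. The chain $\mathsf n_c$ climbs from height $0$ to height $a_c$ during $k_c$ disjoint periods. The chains of larger channels have fewer than $k_c$ letters altogether. So during one of these periods none of their heights changes.

In that period, each chain of a smaller channel changes height by at most $4a_{c-1}$. The sum of the heights thus increases by at least $a_c-4na_{c-1}>2W$. This contradicts Proposition 13. ∎

### B.3 Proof of Proposition 16

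Put
$$\rho=2W_0,\qquad\Lambda=p(\rho+4)+2,\qquad K(p)=2p+\Lambda+p\rho .$$

**Construction.** Besides its root, $s$ has the following cells.

- A *centre* $Z$ contains a *door*. This is a nest $\langle\emptyset\mid\langle\emptyset\mid\cdots\langle\emptyset\mid\epsilon\rangle\cdots\rangle\rangle$ of $(q-1)\Lambda$ forks, whose innermost side $\epsilon$ is the *exit*.
- For each option $H_j=\{c_1,\dots,c_k\}$ there are *rooms* $R_1,\dots,R_k$, where $R_i$ contains $\mathsf h_{c_i}$.
- For the same option there are *junctions* $J_0,\dots,J_{k-1}$, and we put $J_k=Z$. The junction $J_0$ contains $\Lambda$ loops.

We add $3p+1$ wires. Two go from the tail of $\mathsf{ch}(w_{c_i})$ in $R_i$ to exposed halves in $J_{i-1}$ and $J_i$. One goes from the exit to an exposed half in each room. The last goes from the exit to an exposed half in the root. There are $2p+2$ cells, and counting gives $\deg s=2p+\Lambda$.

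**Proof of (1).** Suppose that $x\,\mathsf h(H_j)$ wins. In every room of every other option, play the winning run of its helper. Contractions then merge these rooms and their junctions into $Z$, which receives at least $(q-1)\Lambda$ loops. Pay the door, and contract the wires from the exit to the root and to the remaining rooms.

We obtain $x\,\mathsf h(H_j)$ with some additional halves and the junctions of option $j$. Play its winning run, carrying the additional halves. No fork remains and the graph is connected, so contractions finish the run.

**Proof of (2).** Take an eager winning run of $xs$, and let $\theta$ be the split that exposes the exit. Call a room *complete* if its chain $\mathsf{ch}(w_c)$ finishes before $\theta$.

*Step 1: a complete room has at most $\rho$ forks left.* Apply Corollary 14 to the room. Its spots are the tail of $\mathsf{ch}(w_c)$ and the half leading to the exit. When $\mathsf{ch}(w_c)$ finishes, it has height $2a_c$. So $\mathsf{ch}(\bar w_c)$ has height at most $-2a_c+W_0<-a_c$. That chain is therefore in its final descent, with at most $W_0$ letters left.

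*Step 2: all incomplete rooms belong to one option.* Let $\Sigma$ consist of $Z$ and, for each option, its longest final segment $R_i,\dots,R_k$ of complete rooms together with $J_{i-1},\dots,J_{k-1}$. Every wire leaving $\Sigma$ has a half in the exit or in the tail of an incomplete room. Thus, up to $\theta$, the descendants of $\Sigma$ are merged with no other cell.

Let $L$ be the number of wires with a half in $\Sigma$ at the start. Suppose that the descendants of $\Sigma$ undergo $g$ splits and $g'$ contractions up to and including $\theta$. There are then $|\Sigma|+g-g'$ descendants, incident to $L-g'$ wires. The graph is connected and the root is not among them, so they are incident to at least as many wires as there are descendants. Hence $g\le L$.

Let $f$ be the total initial number of forks in the rooms of $\Sigma$. Let $q'$ be the number of options whose rooms are all complete. Each helper has one more wire than it has forks. Using Step 1,
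$$(q-1)\Lambda+f-p\rho\ \le\ g\ \le\ L\ \le\ (f+p)+(3p+1)+q'\Lambda .$$
By the choice of $\Lambda$, this forces $q'\ge q-1$. So the channels of the incomplete rooms form a submultiset $H'$ of some $H_j$.

*Step 3: removing the selector.* Divide the cells into three classes: those of $x$, including the root; the incomplete rooms; and all the others. No wire between different classes is exposed before $\theta$. The moves up to $\theta$ in different classes therefore commute. Perform only those of the third class. The result still wins, and in it $x$ and the incomplete rooms are untouched.

By Step 1, the third class has at most $p\rho$ forks left. Flatten them. In each incomplete room, move the two halves leading to junctions out of the tail. Every remaining wire of $s$ is now exposed, apart from those belonging to the chains of incomplete rooms. Contract these exposed wires as long as possible.

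By Proposition 3, the result wins and is connected. All cells coming from $s$ have therefore merged with the root, and the result is $x\,\mathsf h(H')\,\ell^{b'}$ for some $b'$. Flattening a fork raises the degree by one, so
$$b'\le\deg s+p\rho=K(p).$$
Multiplying by the missing helpers and loops, all of which win, shows that $x\,\mathsf h(H_j)\,\ell^{K(p)}$ wins. ∎

### B.4 Proof of Lemma 18

Fix a bound $Y$ of level $j$. We choose the coordinates $\sigma=1,\dots,m$ in turn. Let $E_\sigma\subseteq E$ be the set of elements agreeing with the choices made up to $\sigma$. We maintain the following property, and the same one for $E'$.

$(*_\sigma)$ Given sets $Z_\lambda\subseteq V_\lambda$ for $\lambda>\sigma$, with
$$|Z_\lambda|\le(\mu_\lambda(j)+N)\prod_{\sigma<\nu<\lambda}|V_\nu|^N,$$
some element of $E_\sigma$ has all its values above the $Z_\lambda$ in the coordinates $\lambda>\sigma$.

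Property $(*_0)$ is the hypothesis, and $(*_m)$ says that $E_m\neq\emptyset$.

Assume $(*_{\sigma-1})$, and let $Z_\sigma$ have at most $\mu_\sigma(j)+N$ elements. Call $\xi\in V_\sigma^I$ a *candidate* if all its entries are common out-neighbours of $Z_\sigma$. We claim that choosing some candidate yields $(*_\sigma)$.

Otherwise, each candidate has sets $(Z_\lambda^\xi)_{\lambda>\sigma}$ witnessing its failure. There are at most $|V_\sigma|^N$ candidates. The sets $\bigcup_\xi Z_\lambda^\xi$, together with $Z_\sigma$, then contradict $(*_{\sigma-1})$.

Apply the claim first to the side that is lower for $\sigma$, with $Z_\sigma=Y_\sigma$. Then apply it to the upper side, with $Z_\sigma$ consisting of $Y_\sigma$ and the at most $N$ vertices just chosen. This produces the required arcs in coordinate $\sigma$. After $m$ steps we have an element of $E\times E'$ with all the required arcs, and all its values are above $Y$. ∎
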